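\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Linearizing random germs by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guerini and Peters proved that i.i.d.\ compositions of holomorphic germs with vanishing Lyapunov indices are almost surely stable at their common fixed point precisely when one change of coordinates makes all the germs unitary. We give a short proof. Stability produces a stationary measure $\mu$, and the new coordinates are an orthonormal basis of a natural $m$-dimensional subspace of $L^2(\mu)$. Linearity and unitarity then follow together from the equality case of the arithmetic--geometric mean inequality.
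\end{abstract}

\section{Introduction}
\label{section:intro}

For a single holomorphic germ $f$ fixing $0\in\C^m$, the link between stability and linearization is classical:

\medskip

\emph{If the spectrum of $df(0)$ lies on the unit circle, then the iterates of $f$ are normal near $0$ exactly when $f$ is holomorphically conjugate to a unitary matrix.}

\medskip

The purpose of this paper is to give a simpler proof of the random version of this fact, which is due to Guerini and Peters \cite[Theorem 1.1]{GP}.

\begin{theorem}
\label{theorem:neutral}
For a compactly supported neutral probability measure $\nu$ on $\mathcal O(\C^m,0)$, the following are equivalent.
\begin{enumerate}
\item The origin belongs to the random Fatou set.
\item The germs in $\supp(\nu)$ are simultaneously linearizable, and the semigroup $dS_\nu$ generated by their differentials at $0$ is conjugate to a sub-semigroup of $U(m)$.
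\end{enumerate}
\end{theorem}

Here $\mathcal O(\C^m,0)$ denotes the germs of holomorphic maps of $\C^m$ that fix $0$. One draws a sequence $\omega=(f_n)$ of independent germs with law $\nu$ and forms $f^n_\omega=f_n\circ\dots\circ f_1$. Condition (1) asks that $\{f^n_\omega\}$ be almost surely normal on some neighborhood of $0$, which may depend on $\omega$. The measure is \emph{neutral} if all Lyapunov indices of the products $df^n_\omega(0)$ are zero.

\medskip

Random iteration of rational maps goes back to Forn{\ae}ss and Sibony \cite{FS}, and was developed further by Sumi \cite{Sumi}. For the local problem, the only proof of Theorem \ref{theorem:neutral} known to us is the original one. It shows that a typical sequence approximates every finite word in $\supp(\nu)$, and uses such a sequence, together with the theorem of Hurwitz, to bound the whole semigroup generated by $\supp(\nu)$. The closure of this semigroup is then shown to be a compact group of automorphisms of an open set, and Bochner's theorem \cite{Bochner} linearizes it. The unitary structure comes from a parallel argument for matrices, which ends with an average over Haar measure.

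Our proof needs no typical sequence, no bound on the semigroup, no compact group and no separate treatment of matrices. The idea is easiest to see when $m=1$. Stability forces $|f'(0)|=1$ for almost every $f$, and averaging bounded orbits gives a stationary measure $\mu$ that dominates a multiple of area near $0$. Among the $L^2(\mu)$-limits of polynomials, let $\varphi$ be the function of least norm with $\varphi(0)=0$ and $\varphi'(0)=1$. For almost every $f$ the function $f'(0)^{-1}\varphi\circ f$ competes in the same problem, and by stationarity its squared norm is on average that of $\varphi$. Since the minimizer is unique,
\[
\varphi\circ f=f'(0)\,\varphi .
\]
In higher dimensions one additional inequality is needed, between the trace and the determinant.

\medskip

Several ingredients are borrowed. The reduction to $|\det df(0)|=1$ by a random walk, and the observation that the images of a small ball then contain a ball of fixed size, are both in \cite{GP}. The stationary measure is built by the averaging method of Krylov and Bogolyubov \cite{KB}. The use of $L^2$ minimizers as coordinates in which automorphisms become linear is Bergman's idea of representative coordinates \cite{Bergman,Krantz}; we replace Lebesgue measure by a measure adapted to the dynamics. That vanishing exponents make stationary measures rigid is a theme going back to Furstenberg \cite{Fur}, and Brown and Shi \cite{BS} use stationary measures to linearize random expanding and Anosov maps. No result of these papers is assumed below.

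\medskip

Section \ref{section:setting} fixes the definitions and states the longer form of the theorem \cite[Theorem 3.3]{GP}, which also covers attracting and repelling measures. Section \ref{section:proof} contains the proof; the new argument is in section \ref{section:neutral}. The one fact we need about the topology on germs is proved in the appendix.

\section{Random germs and their linear parts}
\label{section:setting}

We write $\B_r$ for the open ball of radius $r$ about $0\in\C^m$ and $\lambda$ for Lebesgue measure. The space $\mathcal O(\C^m,0)$ carries the inductive limit topology. Let $\nu$ be a Borel probability measure on it with compact support $K$. By Lemma \ref{lemma:topology}, after conjugating by a dilation we may assume:
\begin{quote}
The germs in $K$ are holomorphic and uniformly bounded on $\B_2$, and $f(z)$ and $df(0)$ depend continuously on $(f,z)\in K\times\B_2$.
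\end{quote}
Let $\Omega=K^{\mathbb N}$, with product measure $\Prob$, expectation $\E$ and shift $T$.

\begin{definition}
The origin belongs to the \emph{random Fatou set} if, for almost every $\omega$, the germs $f^n_\omega$ are holomorphic on a common ball and form a normal family there. Otherwise it belongs to the \emph{random Julia set}.
\end{definition}

All our maps fix $0$. By Montel's theorem and the Schwarz lemma, normality near $0$ is therefore equivalent to the existence of $\delta=\delta(\omega)\in(0,1)$ such that
\begin{equation}
\label{eq:bounded}
f^n_\omega(\B_\delta)\subset\overline\B_1\qquad\text{for all }n .
\end{equation}
In that case the matrices $df^n_\omega(0)$ are bounded, by the Cauchy estimates.

Let $\sigma_1(n)\ge\dots\ge\sigma_m(n)$ be the singular values of $df^n_\omega(0)$. By Oseledec's theorem \cite{Os}, each $n^{-1}\log\sigma_j(n)$ converges almost surely to a constant in $[-\infty,\infty)$. These constants are the \emph{Lyapunov indices}. The measure $\nu$ is \emph{attracting} if the largest index is negative, \emph{repelling} if it is positive, and \emph{neutral} if all indices vanish.

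The germs in $K$ are \emph{simultaneously linearizable} if there is an invertible germ $\psi\in\mathcal O(\C^m,0)$ with $\psi\circ f=df(0)\,\psi$ for every $f\in K$.

\begin{theorem}[Guerini--Peters]
\label{theorem:main}
Let $\nu$ be a compactly supported probability measure on $\mathcal O(\C^m,0)$.
\begin{itemize}
\item[]\textbf{Attracting case:} the origin belongs to the random Fatou set, and almost surely $f^n_\omega\to0$ uniformly on a neighborhood of $0$.
\item[]\textbf{Repelling case:} the origin belongs to the random Julia set.
\item[]\textbf{Neutral case:} the two conditions of Theorem \ref{theorem:neutral} are equivalent.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{theorem:main}}
\label{section:proof}

\subsection{Attracting and repelling measures}

These two cases are routine and are not used in the neutral case. We follow \cite[section 4.1]{GP}.

For a repelling measure, $df^n_\omega(0)$ is almost surely unbounded, so \eqref{eq:bounded} fails.

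Let $\nu$ be attracting. The functions $n^{-1}\log\|df^n_\omega(0)\|$ are uniformly bounded above, so Fatou's lemma gives an $N$ with $\E\log\|df^N_\omega(0)\|<0$. By monotone convergence, $\alpha(\omega)=\|df^N_\omega(0)\|+\varepsilon$ satisfies $\E\log\alpha<0$ for some $\varepsilon>0$. The Cauchy estimates give $r,L>0$ such that, for all $\omega$ and all $\|z\|\le r$,
\[
\|f^N_\omega(z)\|\le\alpha(\omega)\|z\|,\qquad \|f^k_\omega(z)\|\le L\|z\|\quad(0\le k<N).
\]
By the strong law of large numbers, $a_j=\prod_{0\le i<j}\alpha(T^{iN}\omega)$ tends to $0$ almost surely. For $\|z\|\le r/\sup_{j\ge0}a_j$, induction on $j$ gives $\|f^{jN+k}_\omega(z)\|\le La_j\|z\|$ for $0\le k<N$. This proves the attracting case.

\subsection{Neutral measures}
\label{section:neutral}

In the following three statements we assume that $\nu$ is neutral and that the origin belongs to the random Fatou set.

\begin{lemma}
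\label{lemma:det}
For $\nu$-almost every $f$ we have $|\det df(0)|=1$.
\end{lemma}

\begin{proof}
The i.i.d.\ variables $\xi_n=\log|\det df_n(0)|$ are bounded above by some $b\ge0$, and their partial sums are $W_n=\log|\det df^n_\omega(0)|$. Neutrality gives $W_n/n\to0$, so $\E\xi_1=0$ by the strong law. By \eqref{eq:bounded}, $\sup_nW_n<\infty$ almost surely. Hence for some $a>0$ the time $\tau=\inf\{n\,|\,W_n>a\}$ is infinite with positive probability. The martingale $a+b-W_{\min(n,\tau)}$ is nonnegative, so it converges almost surely. Thus $\xi_n\to0$ with positive probability, which for an i.i.d.\ sequence forces $\xi_1=0$ almost surely.
\end{proof}

\begin{definition}
A finite measure $\mu$ on $\overline\B_1$ is \emph{stationary} if, for every Borel function $h\ge0$ on $\C^m$,
\begin{equation}
\label{eq:stationary}
\iint h(f(z))\,d\mu(z)\,d\nu(f)=\int h\,d\mu .
\end{equation}
This is an equality of two finite measures on $\C^m$, so it suffices to check it for bounded continuous $h$.
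\end{definition}

\begin{lemma}
\label{lemma:measure}
There are a stationary measure $\mu$ and constants $c,\rho>0$ such that $\mu\ge c\lambda$ on $\B_\rho$.
\end{lemma}

\begin{proof}
For $0<\delta<1$, let $E_n$ be the event that $f^k_\omega(\B_\delta)\subset\overline\B_1$ for all $k\le n$. These events decrease, and by \eqref{eq:bounded} we can fix $\delta$ so that $\beta=\lim_n\Prob(E_n)>0$. Define measures $\mu_n$ on $\overline\B_1$ by
\[
\int h\,d\mu_n=\E\Big[\mathbf 1_{E_n}\int_{\B_\delta}h\circ f^n_\omega\,d\lambda\Big],
\]
and let $\mu$ be a weak limit point of the averages $N^{-1}(\mu_1+\dots+\mu_N)$.

Let $h$ be bounded and continuous. Then $Qh(z)=\int h(f(z))\,d\nu(f)$ is continuous on $\overline\B_1$. Since $E_n$ and $f^n_\omega$ are determined by $f_1,\dots,f_n$, which are independent of $f_{n+1}$,
\[
\int Qh\,d\mu_n-\int h\,d\mu_{n+1}=\E\Big[\mathbf 1_{E_n\setminus E_{n+1}}\int_{\B_\delta}h\circ f^{n+1}_\omega\,d\lambda\Big].
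\]
The right side tends to $0$, because $\Prob(E_n\setminus E_{n+1})\to0$. Averaging over $n$ gives $\int Qh\,d\mu=\int h\,d\mu$, so $\mu$ is stationary.

For almost every $\omega\in E_n$, the map $g=f^n_\omega:\B_\delta\to\overline\B_1$ has $|\det dg(0)|=1$ by Lemma \ref{lemma:det}. The Cauchy estimates bound the first and second derivatives of $g$ on $\B_{\delta/2}$, and Cramer's rule then bounds $dg(0)^{-1}$. These bounds depend only on $\delta$ and $m$. By the inverse function theorem there are therefore $\rho,C>0$, independent of $n$ and $\omega$, such that $g$ maps an open subset of $\B_{\delta/2}$ biholomorphically onto $\B_\rho$, with real Jacobian at most $C$. Changing variables,
\[
\int_{\B_\delta}h\circ g\,d\lambda\ge C^{-1}\int_{\B_\rho}h\,d\lambda\qquad(h\ge0).
\]
Hence every $\mu_n$ dominates $\beta C^{-1}\lambda|_{\B_\rho}$, and so does $\mu$.
\end{proof}

\begin{proposition}
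\label{prop:linear}
There is an invertible germ $\varphi\in\mathcal O(\C^m,0)$ such that $\varphi\circ f\circ\varphi^{-1}\in U(m)$ for every $f\in K$.
\end{proposition}

\begin{proof}
Take $\mu$ and $\rho$ from Lemma \ref{lemma:measure}, and write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. Let $H$ be the closure in $L^2(\mu)$ of the holomorphic polynomials that vanish at $0$. Since $\mu\ge c\lambda$ on $\B_\rho$, the mean value inequality shows that an $L^2(\mu)$-convergent sequence of polynomials converges locally uniformly on $\B_\rho$. We may thus represent each $u\in H$ by a Borel function on $\C^m$ that is holomorphic on $\B_\rho$ and vanishes at $0$, and $u\mapsto du(0)$ is a continuous linear map on $H$. This map is onto $(\C^m)^*$, because $H$ contains the linear functions. So its kernel $H_0$ is closed and has codimension $m$. Choose
\[
\text{an orthonormal basis }\varphi_1,\dots,\varphi_m\text{ of the orthogonal complement of }H_0\text{ in }H,
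\]
and put $\varphi=(\varphi_1,\dots,\varphi_m)$. The matrix $A=d\varphi(0)$ is invertible. For $f\in K$ let $M_f=A\,df(0)A^{-1}$.

We first check that $\varphi_j\circ f\in H$ for almost every $f$. Take polynomials $p_k\in H$, vanishing at $0$, with $\sum_k\|p_k-\varphi_j\|_\mu^2<\infty$. Each $p_k\circ f$ lies in $H$, since its Taylor polynomials converge to it uniformly on $\overline\B_1$. By \eqref{eq:stationary},
\[
\int\sum_k\|p_k\circ f-\varphi_j\circ f\|_\mu^2\,d\nu(f)=\sum_k\|p_k-\varphi_j\|_\mu^2<\infty ,
\]
so $p_k\circ f\to\varphi_j\circ f$ in $L^2(\mu)$ for almost every $f$, as required.

The map $R_f=\varphi\circ f-M_f\,\varphi$ is holomorphic near $0$ and has zero differential there. For almost every $f$ its components $R_{f,j}$ therefore lie in $H_0$, and so are orthogonal to $\varphi_1,\dots,\varphi_m$. Pythagoras' theorem, the arithmetic--geometric mean inequality for the eigenvalues of $M_f^*M_f$, and Lemma \ref{lemma:det} now give
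\begin{equation}
\label{eq:key}
\sum_{j=1}^m\|\varphi_j\circ f\|_\mu^2=\tr(M_f^*M_f)+\sum_{j=1}^m\|R_{f,j}\|_\mu^2\ \ge\ m\,|\det M_f|^{2/m}=m .
\end{equation}
By \eqref{eq:stationary}, the $\nu$-integral of the left side is $\sum_j\|\varphi_j\|_\mu^2=m$. So equality holds in \eqref{eq:key} for almost every $f$. It means that $R_f=0$ in $L^2(\mu)$ and that all eigenvalues of $M_f^*M_f$ are equal to $1$.

By the Schwarz lemma, choose $0<r\le\rho$ with $f(\B_r)\subset\B_\rho$ for all $f\in K$. On $\B_r$ the map $R_f$ is continuous and $\mu\ge c\lambda$, so almost every $f$ satisfies
\[
M_f\in U(m)\qquad\text{and}\qquad\varphi\circ f=M_f\,\varphi\ \text{ on }\B_r .
\]
These conditions define a closed subset of $K=\supp(\nu)$ of full measure. They therefore hold for every $f\in K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:neutral}]
Assume (1), and let $\varphi$ be given by Proposition \ref{prop:linear}, with $A=d\varphi(0)$. Then $\psi=A^{-1}\varphi$ satisfies $\psi\circ f=df(0)\,\psi$ for all $f\in K$, and $A\,dS_\nu\,A^{-1}\subset U(m)$. This is (2).

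Assume (2), with linearizing germ $\psi$. Then $f^n_\omega=\psi^{-1}\circ df^n_\omega(0)\circ\psi$, and the matrices $df^n_\omega(0)$ are uniformly bounded. Hence all the germs $f^n_\omega$ are holomorphic and uniformly bounded on one ball, and Montel's theorem gives (1).
\end{proof}

This also completes the proof of Theorem \ref{theorem:main}.

\appendix
\section{Appendix: Compact sets of germs}

Let $X_k$ be the Banach space of bounded holomorphic maps $\B_{1/k}\to\C^m$ that fix $0$. In the \emph{inductive limit topology}, a subset of $\mathcal O(\C^m,0)=\bigcup_kX_k$ is closed when it meets every $X_k$ in a closed set. The following fact is standard; compare the appendix of \cite{GP}.

\begin{lemma}
\label{lemma:topology}
If $K\subset\mathcal O(\C^m,0)$ is compact, then its elements are holomorphic and uniformly bounded on a common ball $\B$, and $f(z)$ and $df(0)$ depend continuously on $(f,z)\in K\times\B$.
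\end{lemma}

\begin{proof}
Let $Y_n$ be the closed ball of radius $n$ about $0$ in $X_n$. The sets $Y_n$ increase, and each bounded subset of each $X_k$ lies in one of them. Suppose that there is a germ $g_n\in K\setminus Y_n$ for every $n$. The set $G=\{g_n\}$ is then infinite, but has only finitely many points in each bounded subset of each $X_k$. So every subset of $G$ is closed, and $G$ is an infinite closed discrete subset of $K$. This contradicts compactness. Hence $K\subset Y_n$ for some $n$.

Each Taylor coefficient is continuous on every $X_k$, and therefore on $\mathcal O(\C^m,0)$. By the Cauchy estimates, the expansion of $f(z)$ into homogeneous polynomials converges uniformly on $K\times\B_r$ for every $r<1/n$. So we may take $\B=\B_{1/n}$.
\end{proof}

\end{document}
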